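# Lifting positive Ricci curvature from orbit spaces: when Cheeger deformation suffices, and when a lift exists

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let a compact connected Lie group $G$ act smoothly on a closed connected manifold $M$. Put $B=M/G$ and $m=\dim B$. Let $M_0$ be the union of the principal orbits, and $B_0=M_0/G$. An invariant metric on $M$ makes $B_0$ a Riemannian manifold. For $a>0$ we write $\mathrm{Ric}_B\ge a$ if $m\ge2$ and $B_0$ has Ricci curvature at least $a$. Let $\mathcal P$ be the set of invariant metrics with $\mathrm{Ric}_B\ge1$.

An orbit is *singular* if its dimension is less than that of a principal orbit. Let $d_{\rm sing}$ be the dimension of the set of singular orbits in $B$, with $d_{\rm sing}=-1$ if there are none. We write $g_t$ for the Cheeger deformation of $g$ defined by a bi-invariant metric $Q$ on $G$.

### Known results

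Searle and Wilhelm [SW] proved that if $\mathcal P\neq\emptyset$ and the principal orbits have finite fundamental group, then $M$ has an invariant metric with $\mathrm{Ric}>0$. They use a conformal change and a Cheeger deformation. This left two questions.

*Does Cheeger deformation alone suffice?* The main theorem of Cavenaghi, e Silva and Sperança [CSS] says that it does not always suffice. Their examples are particular metrics on $S^n$, $n\ge5$, with the linear action of $SO(n-2)$. They also show that it suffices when $d_{\rm sing}\le0$, and they give necessary conditions for failure in terms of slice representations, with a local converse.

*Can the hypothesis on the orbits be replaced by finiteness of $\pi_1(M)$?* This is raised at the end of the introduction of [SW]. The answer is yes for free actions, by Gilkey, Park and Tuschmann [GPT]. The analogous statement in cohomogeneity one is due to Grove and Ziller [GZ]. To our knowledge the general case was open.

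### New results

We answer both questions completely.

**Theorem A.** *Suppose that $\mathcal P\ne\emptyset$ and that the principal orbits have finite fundamental group.*

1. *If $d_{\rm sing}\le1$, then every $g\in\mathcal P$ has $\mathrm{Ric}_{g_t}>0$ for all large $t$.*
2. *If $d_{\rm sing}\ge2$, then for each $\Lambda>0$ a $C^1$-dense set of metrics $g\in\mathcal P$ has the following property. There is a horizontal unit vector $X$ with $\mathrm{Ric}_{g_t}(X,X)\le-\Lambda$ for all $t\ge0$ and all $Q$.*

So counterexamples exist for exactly those actions with $d_{\rm sing}\ge2$. That condition forces $m\ge3$ and $\dim M\ge5$. On the spheres of [CSS], counterexamples exist arbitrarily $C^1$-close to the round metric.

Cheeger deformation preserves the metric space $B$. The next theorem rules out every method with that property. It applies in particular to the actions in [CSS].

**Theorem B.** *If the action is nontrivial and $M^G$ has a component of dimension at least $2$, the metrics in Theorem A(2) can be chosen so that every invariant metric inducing the same distance on $B$ has $\mathrm{Ric}(X,X)\le-\Lambda$.*

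On the other hand, an arbitrarily small conformal change of $B$ always suffices, under the weakest possible topological hypothesis.

**Theorem C.** *Let $g\in\mathcal P$, with no assumption on the orbits. The following are equivalent:*

- *$M$ has an invariant metric with $\mathrm{Ric}>0$;*
- *$\pi_1(M)$ is finite;*
- *$H^1(M;\mathbb R)=0$.*

*In that case the metric can be chosen to induce $e^{-2u}g_B$ on $B$, with $u$ a smooth invariant function of arbitrarily small $C^1$ norm.*

The proofs do not use the theorems of [SW], [CSS] or [GPT], but they borrow ideas from each. These are conformal changes near the strata [SW], fixed axes and limits along horizontal geodesics [CSS, Wi], and connections with harmonic curvature [GPT].

## 2. Preliminaries

For the induction in Section 6 we allow a torus $T$ of isometries commuting with $G$, and "invariant" means invariant under both groups. For Theorems A and B, $T$ is trivial.

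Objects on $B$ are identified with their pull-backs to $M$. Integrals, the codifferential $\delta$ and the Laplacian $\Delta=\operatorname{tr}\operatorname{Hess}$ refer to $B_0$. The Hessian on $B_0$ of an invariant function is the horizontal part of its Hessian on $M$. Positive constants $c,C$ may change from line to line.

### Strata

Let $V_q$ and $H_q$ be the tangent and normal spaces to the orbit at $q$. Let $W^*$ be the Killing field of $W\in\mathfrak g$. For $W\in\mathfrak g_q$, the isotropy action is $WX=\nabla_XW^*$.

Split $H_q=H_q^0\oplus H_q^1$, where $H_q^0$ is the fixed space of $G_q$. By the slice theorem, the stratum through $q$ has dimension $\dim H^0_q$ in $B$ and normal space $H^1_q$ in $M$. Its codimension $k$ in $B$ is the cohomogeneity of $H^1_q$. Thus $\dim H^1_q\ge k$, with strict inequality exactly when the orbit is singular.

Let $\Sigma_k$ be the union of the strata of codimension $k$ in $B$, and let $r_k$ be the distance to it. In $M$ it is an embedded submanifold, possibly with components of different dimensions. Its closure lies in $\bigcup_{j\ge k}\Sigma_j$.

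### Curvature

Let $R_X=R(\cdot,X)X$, and let $\Pi$ be the projection onto $H$. For $p\in M_0$ and any $X\in T_pM$ define
$$D_X:V_p\to H_p,\qquad D_XW^*=\Pi\nabla_XW^*.$$
This is well defined because $\mathfrak g_p$ acts trivially on $H_p$. With the Hilbert–Schmidt norm, put
$$\mathrm{Ric}^H(X)=\operatorname{tr}(\Pi R_X),\qquad \mathcal R(X)=\mathrm{Ric}^H(X)+3|D_X|^2 .$$
For horizontal $X,Y$, O'Neill's formula reads $R_B(X,Y,Y,X)=R(X,Y,Y,X)+3|D_X^*Y|^2$. So $\mathcal R=\mathrm{Ric}_B$ on horizontal vectors.

Define $\mu:T_pM\to\mathfrak g$ by $Q(\mu X,W)=\langle X,W^*\rangle$. Then $g_t=g(C_t\cdot,\cdot)$ with $C_t=(1+t\mu^*\mu)^{-1}$. Let $\kappa_t(X,Y)$ be the unnormalized sectional curvature of $g_t$ on $C_t^{-1}X,C_t^{-1}Y$. Müter's formula ([Mü]; see [Zi], [CSS]) is
$$\kappa_t(X,Y)=R(X,Y,Y,X)+\frac{t^3}4|b|^2+3\max_{W\neq0}\frac{\big(\langle\nabla_XW^*,Y\rangle+\frac t2Q(b,W)\big)^2}{|W^*|^2+|W|^2/t}.\tag{1}$$
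Here $b=\pm[\mu X,\mu Y]$; the sign depends on conventions and plays no role. The middle term is at least $3(\frac t2Q(b,W))^2/(3|W|^2/t)$. So by Cauchy–Schwarz, for each $W\ne0$,
$$\kappa_t(X,Y)\ge R(X,Y,Y,X)+\frac{3\langle\nabla_XW^*,Y\rangle^2}{|W^*|^2+4|W|^2/t}.\tag{2}$$
For a $g$-orthonormal basis $e_i$,
$$\rho_t(X):=\mathrm{Ric}_{g_t}(C_t^{-1}X,C_t^{-1}X)=\sum_i\kappa_t(X,C_t^{1/2}e_i)\ge\operatorname{tr}(C_tR_X).\tag{3}$$

### Conformal changes

**Lemma 1.** *(a) Let $\Gamma\subset\Sigma_k$, $k\ge1$, be compact and invariant, and put $r=r_k$. There are a neighborhood $\mathcal N$ of $\Gamma$ and smooth invariant functions $u_\nu\ge0$ on $M$, $0<\nu\le1$, with $\|u_\nu\|_{C^1}\le C$, $\operatorname{Hess}u_\nu\ge-C$, and*
$$\Delta u_\nu\ge \frac{c}{r+\nu}-C$$
*on $\mathcal N\cap M_0\cap\{r\le\nu\}$. If $k\ge2$, the last inequality holds on all of $\mathcal N\cap M_0$. The constants do not depend on $\nu$.*

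*(b) For all $\varepsilon,\Lambda>0$ there is a smooth invariant $u\ge0$ with $\|u\|_{C^1}\le\varepsilon$ and $\operatorname{Hess}u\ge-\varepsilon$, such that $\Delta u\ge\Lambda$ on $U\cap M_0$ for some invariant open $U\supset M\setminus M_0$.*

*Proof.* (a) Take $u_\nu=\eta\sqrt{r^2+\nu^2}$, where $\eta$ is an invariant cutoff, equal to $1$ near $\Gamma$ and supported in a tubular neighborhood of $\Sigma_k$. Locally $r=|z|$, where $z$ is the normal Fermi coordinate. The function $\sqrt{|z|^2+\nu^2}$ is convex and $1$-Lipschitz in $z$, which gives the first two bounds. Its Euclidean Hessian is at least $c/(|z|+\nu)$ on $z^\perp$, and in all directions if $|z|\le\nu$.

As $p\to q\in\Gamma$ in $M_0$, every limit of $H_p$ is an $m$-dimensional subspace of $H_q$. It therefore meets $H_q^1$ in dimension at least $k$. So near $\Gamma$, the space $H_p$ has a $k$-dimensional subspace on which $|dz(e)|\ge|e|/2$. If $k\ge2$, that subspace contains a unit vector $e$ with $dz(e)\perp z$. This gives the bound on $\Delta u_\nu$.

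(b) Cover $M\setminus M_0$ by countably many compact sets $\Gamma_j$ as in (a), with constants $c_j,C_j$. Choose $\varepsilon_j>0$ with $\sum\varepsilon_jC_j\le\varepsilon$. Then choose $\nu_j$ with $\varepsilon_jc_j/2\nu_j\ge\Lambda+(m+1)\varepsilon$. Finitely many of the corresponding open sets $\mathcal N_j\cap\{r<\nu_j\}$ cover $M\setminus M_0$. Sum the functions $\varepsilon_ju_{\nu_j}$ over these indices. ∎

**Lemma 2.** *Let $m\ge2$. Let $u$ be invariant, with $\|u\|_{C^1}\le\varepsilon\le1$ and $\operatorname{Hess}u\ge-\varepsilon$, and put $\hat g=e^{-2u}g$. Over $M_0$, for all $X$ and all symmetric $A$ with $\Pi\le A\le1$,*
$$\operatorname{tr}(A\hat R_X)\ge\operatorname{tr}(AR_X)+(\tfrac12\Delta u-C\varepsilon)|X|^2,$$
$$\hat{\mathcal R}(X)\ge(1-\varepsilon)\mathcal R(X)+(\tfrac12\Delta u-C\varepsilon)|X|^2,$$
*where $C$ depends only on $g$.*

*Proof.* With $S=\operatorname{Hess}u+du^2-\frac12|du|^2g$,
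$$\langle(\hat R_X-R_X)Y,Y\rangle=S(X,X)|Y|^2+S(Y,Y)|X|^2-2S(X,Y)\langle X,Y\rangle.$$
The form $S+2\varepsilon g$ is a sum of squares $w\otimes w$. Each contributes $|\langle w,X\rangle Y-\langle w,Y\rangle X|^2\ge0$. The trace of this over $Y\in H$ is
$$m\langle w,X\rangle^2-2\langle w,X\rangle\langle\Pi w,X\rangle+|\Pi w|^2|X|^2\ge(1-\tfrac1m)|\Pi w|^2|X|^2.$$
Since $\Delta u\ge-m\varepsilon$, this proves the first inequality. Also $|\hat D_X-D_X|\le|du||X|$, so $|\hat D_X|^2\ge(1-\varepsilon)|D_X|^2-\varepsilon|X|^2$. As $\mathrm{Ric}^H$ is bounded, the second inequality follows. ∎

Lemmas 1(b) and 2 give the following version of the conformal change in [SW].

**Corollary 3.** *Let $m\ge2$. After an arbitrarily $C^1$-small invariant conformal change, there is an invariant open $U\supset M\setminus M_0$ such that $\operatorname{tr}(AR_X)\ge2|X|^2$ over $U\cap M_0$ whenever $\Pi\le A\le1$. A given bound $\mathcal R(X)\ge a|X|^2$ on a set of vectors persists, with an arbitrarily small loss in $a$.*

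## 3. Proof of Theorem A(1)

In this section the action is nontrivial and the principal orbits have finite fundamental group. We first note that for every $q\in M$,
$$W\in\mathfrak g_q^\perp,\quad[W,\mathfrak g_q^\perp]=0\quad\Longrightarrow\quad W=0.\tag{4}$$
Indeed, invariance of $Q$ shows that such a $W$ is central. It is orthogonal to a principal isotropy algebra, so $Q(W,\cdot)$ defines a closed invariant $1$-form on a principal orbit. That form is exact, so it has a zero, and $W=0$.

For $p\in M_0$, let $\lambda(p)$ be the least positive eigenvalue of $\mu^*\mu$.

**Lemma 4.** *Suppose $\mathrm{Ric}_B\ge a$. If $X_n$ are unit vectors at $p_n\in M_0$ and $t_n\lambda(p_n)\to\infty$, then $\liminf\rho_{t_n}(X_n)\ge a$.*

*Proof.* Use an eigenbasis of $\mu^*\mu$ in (3). In (1), drop the last term when $e_i$ is vertical. The constant in the quantitative form of (4) is uniform on $M_0$, since the principal isotropy algebras are conjugate. Also $|\mu X|^2\ge\lambda|X^V|^2$. With $\varepsilon=(1+t\lambda)^{-1}$, we get for unit $X$
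$$\rho_t(X)\ge\mathrm{Ric}^H(X)-C\varepsilon+(1-\varepsilon)\big(3|D_X|^2+ct^2\lambda|X^V|^2\big).$$
Along a subsequence on which $\rho_{t_n}(X_n)$ is bounded above, $D_{X_n}$ is bounded and $|X_n^V|^2/\lambda\to0$. Since $|X^V|+|D_{X^V}|\le C|X^V|/\sqrt\lambda$, we obtain
$$\rho_{t_n}(X_n)\ge\mathcal R(\Pi X_n)-o(1)\ge a-o(1).\qquad∎$$

For $q\in M$ and $y\in H_q$, put $N_y=H_q\cap(\mathfrak g_qy)^\perp$. Define a quadratic form on $H_q$ by
$$S_y(Y)=R(y,Y,Y,y)+3\max_{0\ne W\perp\mathfrak g_q}\frac{\langle\nabla_yW^*,Y\rangle^2}{|W^*|^2},$$
omitting the last term at fixed points. It depends continuously and $G_q$-equivariantly on $y$, and $y$ is in its kernel.

**Lemma 5.** *Let $y\in H_q$ be a unit vector on a principal $G_q$-orbit, and $\gamma(s)=\exp(sy)$. As $s\downarrow0$, $H_{\gamma(s)}\to N_y$. If $Y(s)\in H_{\gamma(s)}$ tends to $Y$, then $R_B(\gamma',Y(s),Y(s),\gamma')\to S_y(Y)$.*

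*Proof.* A frame of $V_{\gamma(s)}$ consists of fields $W^*$ with $W\perp\mathfrak g_q$, and fields $W^*/s$ with $W$ in a complement of the stabilizer of $y$ in $\mathfrak g_q$. For the latter, the Jacobi equation gives, in a parallel frame,
$$W^*/s=Wy+O(s^2),\qquad \nabla_{\gamma'}W^*=W^*/s+O(s^2).$$
So the frame converges to a basis of the orthogonal sum $V_q\oplus\mathfrak g_qy$, and $D_{\gamma'}(W^*/s)=O(s)$. Now apply O'Neill's formula. ∎

By Lemma 5 and continuity, $\mathrm{Ric}_B\ge1$ implies
$$\operatorname{tr}(S_y|_{N_y})\ge|y|^2\quad\text{whenever }\dim N_y=m.\tag{5}$$

*Proof of Theorem A(1).* Suppose the conclusion fails. Since $M_0$ is dense, there are $t_n\to\infty$ and unit vectors $X_n$ at $p_n\in M_0$ with $\rho_{t_n}(X_n)\le\frac12$. By Lemma 4, $t_n\lambda(p_n)$ is bounded. Pass to a subsequence with $p_n\to q$, $X_n\to X$ and $C_{t_n}(p_n)\to A$. Then
$$0\le A\le1,\qquad A|_{V_q}=0,\qquad\operatorname{tr}A\ge m,\qquad\operatorname{rank}A>m.$$

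The bracket terms in (1) stay bounded in the sum (3). Applying this to the eigenvectors of $\mu^*\mu$ whose eigenvalues have positive limits gives $[\mu X,\mathfrak g_q^\perp]=0$. So $X\in H_q$ by (4).

Apply (2) with $W\in\mathfrak g_q$. The denominator tends to zero, so $A(WX)=0$. Thus $A$ is supported on $N=N_X$, and $d:=\dim N-m\ge1$. Apply (2) with $W\perp\mathfrak g_q$, choosing $W$ separately for each term of (3). With $S=S_X|_N$, this gives
$$\operatorname{tr}(AS)\le\tfrac12.\tag{6}$$

Let $L\subset G_q$ be the stabilizer of $X$. Its action on $N$ is the slice representation at $\exp(sX)$ for small $s>0$, so its principal orbits have dimension $d$. Every nonzero $w\in N\cap X^\perp$ has $\dim\mathfrak lw=d$. Otherwise $w$ would correspond to a singular orbit whose slice representation fixes both $X$ and $w$, contradicting $d_{\rm sing}\le1$.

Let $\alpha$ be the largest eigenvalue of $S$ on $N\cap X^\perp$, with eigenvector $w$. By equivariance, $\mathfrak lw$ lies in the same eigenspace. For small $\varepsilon>0$, the space $\mathfrak g_q(X+\varepsilon w)$ has the maximal possible dimension $\dim\mathfrak g_qX+d$, and it tends to $\mathfrak g_qX\oplus\mathfrak lw$. Apply (5) to $X+\varepsilon w$ and let $\varepsilon\to0$:
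$$\operatorname{tr}S-d\alpha=\operatorname{tr}\big(S|_{N\cap(\mathfrak lw)^\perp}\big)\ge1.$$
In particular $\alpha>0$, so $S\le\alpha$ on $N$. On $N$, the operator $1-A$ is nonnegative and has trace at most $d$. Hence
$$\operatorname{tr}(AS)=\operatorname{tr}S-\operatorname{tr}((1-A)S)\ge\operatorname{tr}S-d\alpha\ge1,$$
contradicting (6). ∎

## 4. Proofs of Theorems A(2) and B

*Proof of Theorem A(2).* Start from any $g\in\mathcal P$. By Corollary 3 and a slight rescaling, we may assume in addition that $\mathrm{Ric}^H\ge2$ near $M\setminus M_0$.

Choose a singular point $q$ with $\dim H_q^0\ge2$, and orthonormal $e_1,e_2\in H^0_q$. Put $k=m-\dim H^0_q$ and $n_1=\dim H_q^1$, so $n_1>k$. Let $P$ be the algebraic curvature tensor on $H_q$ whose curvature operator is
$$k\ \text{ on }e_1\wedge e_2,\qquad-1\ \text{ on }e_1\wedge H^1_q,\qquad+1\ \text{ on }e_2\wedge H_q^1,$$
and zero on the orthogonal complement. It is $G_q$-invariant and has two further properties.

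- If $H^0_q\subset H\subset H_q$ and $\dim H=m$, the Ricci form of $P|_H$ is $2k\langle e_2,\cdot\rangle^2\ge0$.
- The Ricci form of $P$ on all of $H_q$ takes the value $k-n_1<0$ on $e_1$.

In the tube $G\times_{G_q}H_q$, identify the tangent space at $\exp y$ with $\mathfrak g_q^\perp\oplus H_q$. Define an invariant symmetric tensor by
$$b_y((W,v),(W',v'))=-\tfrac13P(v,y,y,v').$$
Put $r=|y|$. Take logarithmic cutoffs $\phi_j(r)\in[0,1]$, equal to $1$ near $0$ and supported in $[0,1/j]$, with $|r\phi_j'|+|r^2\phi_j''|\to0$ uniformly. For $a>0$ put
$$g^j=g+a\phi_jb.$$
Since $b=O(r^2)$, we have $g^j\to g$ in $C^1$, and $g^j$ has the same $1$-jet as $g$ at $q$. Extend $P$ by zero on $V_q$. The curvature of $g^j$ at $q$ is $R_q+aP$. At points $p_j\to q$ it is $R_q+a\phi_j(p_j)P+o(1)$.

We claim that $g^j\in\mathcal P$ for large $j$. Otherwise there are principal points $p_j\to q$ and $g^j$-horizontal unit vectors at $p_j$ with $\mathrm{Ric}^H_{g^j}<1$. A subsequence of the horizontal spaces converges to some $H\subset H_q$, which is also the limit of the $g$-horizontal spaces. It contains $H_q^0$, because each vector of $H^0_q$ is the gradient at $q$ of an invariant function. On $H$, the Ricci form of $R_q$ is at least $2$ and that of $P$ is nonnegative. This is a contradiction.

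Let $g'=g^j$ with $j$ large, and $X=e_1$. Then $\mu X=0$ and $\mathfrak g_qX=0$. So in (1) the bracket vanishes, and $W^*(q)\mapsto\nabla_XW^*$ is a well-defined linear map, determined by the $1$-jet of $g$ at $q$. By (3),
$$\mathrm{Ric}_{g'_t}(X,X)\le C-a(n_1-k),$$
with $C$ independent of $a$, $j$, $t$ and $Q$. Choose $a$ large, and then $j$. ∎

*Proof of Theorem B.* Perform the construction at a point $q$ of the given component of $M^G$, so $H_q^0=T_qM^G$. Let $g''$ be an invariant metric inducing the same distance on $B$ as $g'$.

The two metrics give the same distances between fixed points, so they induce the same Riemannian metric on $M^G$. This submanifold is totally geodesic for both. Hence the contribution of $H_q^0$ to $\mathrm{Ric}(X,X)$ is the same for both metrics, and it is at most $C+ak$.

Let $y''\in H_q^1$ be a principal $g''$-unit vector. Its geodesic projects to a path in $B$ that initially realizes the distance from $M^G$. That path is therefore also the projection of a $g'$-geodesic with a principal unit initial vector $y'\in H^1_q$.

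Take an invariant function with gradient $X$ at $q$; this condition is the same for both metrics. Its two gradient fields are horizontal lifts of the same vector field on $B_0$. Lemma 5, applied to both metrics, gives
$$R''(y'',X,X,y'')=R'(y',X,X,y')\le C-a.$$
By density this bound holds for all $g''$-unit $y''\in H^1_q$. So $\mathrm{Ric}_{g''}(X,X)\le C-a(n_1-k)$, with $C$ independent of $a$ and $g''$. ∎

## 5. Tools for Theorem C

### A uniform estimate near singular orbits

**Lemma 6.** *There is a constant $C$ with the following property. If $p\in M_0$, $X\in T_pM$, and $Z\in\mathfrak g_p^\perp$ satisfies $Z^*(p)=X^V$, then*
$$|Z|\le C(|X|+|D_X|).$$

*Proof.* Otherwise there are data $p_n\to q$, $X_n$, $Z_n\to Z$ with $|Z_n|=1$ and $|X_n|+|D_{X_n}|\to0$. Then $Z\in\mathfrak g_q$. We may pass to subsequences, and we may move the data by elements of $G$ tending to the identity.

Let $M_{(d)}=\{x:\dim\mathfrak g_x\ge d\}$, a closed invariant set. Call a sequence $q_n$ *adapted* to a $d$-dimensional subalgebra $\mathfrak k\ni Z$ if:

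1. $q_n$ is a nearest point of $M_{(d)}$ to $p_n$, and $s_n=\operatorname{dist}(p_n,q_n)\to0$;
2. $\mathfrak g_{q_n}\to\mathfrak k$;
3. whenever $W_n\to W$ and $|W_n^*(q_n)|=O(s_n)$, we have $W\in\mathfrak k$.

There is a sequence adapted to $\mathfrak g_q$. Choose an adapted sequence with $d$ minimal. There are finitely many orbit types, so after moving the data we may assume $\mathfrak g_{q_n}=\mathfrak k$. Since $Z_n\perp\mathfrak g_{p_n}$ and $Z_n\to Z\in\mathfrak k$, we have $s_n>0$ for large $n$.

Write $p_n=\exp(s_nv_n)$ with unit vectors $v_n\in H_{q_n}$, $v_n\to v$. In parallel frames,
$$W^*(p_n)=W^*(q_n)+s_n\nabla_{v_n}W^*+O(s_n^2|W|).\tag{7}$$

*We claim that $Zv\ne0$.* Suppose instead that $Z\in\mathfrak k'=\{W\in\mathfrak k:Wv=0\}$, and put $d'=\dim\mathfrak k'$.

The common zero set of $\mathfrak k$ is a totally geodesic submanifold contained in $M_{(d)}$. So $v_n$ and $v$ are normal to it, and $d'<d$. The common zero set of $\mathfrak k'$ is totally geodesic, contains $q_n$ and $q$, and is tangent to $v$. Its distance from $p_n$ is thus $o(s_n)$. Hence a nearest point $q_n'$ of $M_{(d')}$ has $\operatorname{dist}(p_n,q_n')=o(s_n)$.

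Let $W_n\to W$ with $|W_n^*(q_n')|=o(s_n)$. Then $W\in\mathfrak k$ by condition 3, and (7) gives
$$W_n^*(q_n)/s_n+Wv_n\to0.$$
The first summand is vertical and the second is horizontal. Hence $Wv=0$, that is, $W\in\mathfrak k'$. This proves condition 3 for $q'_n$ and $\mathfrak k'$. It also proves condition 2, since $\dim\mathfrak g_{q'_n}\ge d'$. This contradicts the minimality of $d$ and proves the claim.

The Jacobi field $Z^*$ vanishes at $q_n$. So, if $e\in H_{p_n}$ is the final velocity of the geodesic,
$$Z^*(p_n)=s_nZv_n+O(s_n^3)=s_n\nabla_eZ^*+O(s_n^3).$$
The first expression, together with (7) and $Z_n^*(q_n)\perp Zv_n$, gives
$$\langle X_n,Z^*\rangle=\langle Z_n^*,Z^*\rangle(p_n)=s_n^2(|Zv|^2+o(1)).$$
The second expression gives
$$\langle X_n,Z^*\rangle=-s_n\langle D_{X_n}Z^*,e\rangle+O(s_n^3)=o(s_n^2).$$
This is a contradiction. ∎

### The orbifold part

Put $\Sigma=\bigcup_{k\ge3}\Sigma_k$ and $O=B\setminus\Sigma$. If $q$ lies over $O$, then $H_q^1$ has cohomogeneity at most $2$, so the representation $H_q$ is polar. That is, some subspace $\mathfrak s$ meets all orbits orthogonally, and $H_q/G_q$ is the quotient of $\mathfrak s$ by a finite group.

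At principal points $y\in\mathfrak s$, the vertical space in $T_{\exp y}M=\mathfrak g_q^\perp\oplus H_q$ is the *fixed* subspace $\mathfrak g_q^\perp\oplus\mathfrak s^\perp$. So the quotient metric extends smoothly to a neighborhood of $0$ in $\mathfrak s$. These charts make $O$ a Riemannian orbifold; compare [LT].

We use two published facts.

- For a polar representation, restriction identifies the smooth basic forms with the smooth forms on $\mathfrak s$ invariant under the finite group [Mi]. Hence a function or form is smooth on the orbifold $O$ exactly when its pull-back is smooth on the part of $M$ over $O$.
- The compact Alexandrov space $B$, with its Hausdorff measure, is an $\mathrm{RCD}(\kappa,m)$ space for some $\kappa$ [KMS, Pe, ZZ]. Hence it satisfies the Poincaré inequality, and $L^2(B)$ has an orthonormal basis of Lipschitz weak eigenfunctions of $\Delta$; see [AHPT, Appendix]. By elliptic regularity these are smooth on $O$.

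### Cutoffs

Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

Let $\psi$ be a smooth invariant function vanishing near all $\Sigma_j$ with $j>k$. Then $\operatorname{supp}\psi\cap\Sigma_k$ is compact. For small $s$, the function $\vartheta_s=\vartheta(r_k/s)$ is smooth near $\operatorname{supp}\psi$, and there
$$|d\vartheta_s|\le C/s,\qquad|\operatorname{Hess}\vartheta_s|\le C/s^2.$$
The $s$-neighborhood in $B$ of $\operatorname{supp}\psi\cap\{r_k\le2s\}$ has volume $O(s^k)$. Indeed, it is covered by $O(s^{k-m})$ balls of radius $O(s)$, and Bishop's inequality applies.

Multiplying successively by factors $1-\vartheta_s$ for $k=m,\dots,3$, we obtain invariant functions $\chi_j\in C_c^\infty(O,[0,1])$ with
$$\chi_j=1\text{ on any given compact subset of $O$ for large }j,\qquad\int|d\chi_j|^2\to0.\tag{8}$$

### Almost coclosed forms

**Lemma 7.** *Suppose $\mathrm{Ric}_B\ge a>0$. Let $\omega$ be a smooth, compactly supported, invariant $2$-form on $O$, and let $\varepsilon>0$. There is a compact invariant $\Gamma\subset\Sigma_3$ with the following property. For each neighborhood $\mathcal N$ of $\Gamma$ and each $\tau>0$, there is a smooth, compactly supported, invariant $1$-form $\beta$ on $O$ with*
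$$\|d\beta\|_2\le\|\omega\|_2+1,\qquad\int\frac{|\delta(\omega+d\beta)|^2}{1+\tau1_{\mathcal N}/r_3}<\varepsilon.$$

*Proof.* **An exact solution.** Complete the compactly supported smooth $1$-forms on $O$ in the norm given by
$$\int|d\gamma|^2+|\delta\gamma|^2=\int|\nabla\gamma|^2+\mathrm{Ric}_B(\gamma,\gamma).$$
The Riesz theorem gives a unique $\beta_0$ in the completion such that, for all $\gamma$ in it,
$$\int\langle\omega+d\beta_0,d\gamma\rangle+\delta\beta_0\,\delta\gamma=0.\tag{9}$$
It is invariant and smooth on $O$, and $\|d\beta_0\|_2\le\|\omega\|_2$.

Test (9) with $\gamma=\chi_jd\phi$, where $\phi$ is a nonconstant eigenfunction. Since $d\phi$ is bounded, (8) gives $\int\phi\,\delta\beta_0=0$. So $\delta\beta_0$ is constant, and
$$\delta(\omega+d\beta_0)=0.$$

The Bochner and Kato inequalities give $\Delta|\beta_0|\ge a|\beta_0|-|\delta\omega|$ where $\beta_0\neq0$. So $f=(|\beta_0|-C)_+$ is subharmonic for large $C$. By the construction of the completion, $f$ is a weak $H^1$ limit of nonnegative Lipschitz functions with compact support in $O$. Testing with these gives $df=0$. Hence $\beta_0$ is bounded.

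Finally, let $\eta$ be a Lipschitz function on $B$ vanishing near $\operatorname{supp}\omega$. Testing (9) with $\eta^2\beta_0$ gives
$$\int\eta^2|\nabla\beta_0|^2\le4\int|d\eta|^2|\beta_0|^2.\tag{10}$$

**Cutting off.** We treat $k=m,\dots,3$ in turn. Suppose the current form is $\beta=\psi\beta_0$, with $\psi$ vanishing near $\Sigma_j$ for $j>k$. Take $s$ small and put $s_i=4^{-i}s$. Define
$$\zeta=\frac1n\sum_{i=1}^n\vartheta_{s_i},\qquad\beta'=(1-\zeta)\beta.$$
Then $\|d\beta'\|_2\le\|d\beta\|_2+Cs^{1/2}$, and
$$\delta(\omega+d\beta')=(1-\zeta)\,\delta(\omega+d\beta)+\frac1n\sum_i\mathcal E_i,\qquad|\mathcal E_i|\le C(s_i^{-2}|\beta|+s_i^{-1}|\nabla\beta|).$$
The $\mathcal E_i$ are supported in the disjoint sets $\operatorname{supp}\psi\cap\{s_i\le r_k\le2s_i\}$. The volume bound and (10) give
$$\int|\mathcal E_i|^2\le Cs_i^{k-4}.$$

For $k\ge4$, the new error therefore has squared $L^2$ norm at most $C/n$. Perform these steps first, each with $n$ large, and then put $\Gamma=\operatorname{supp}\psi\cap\Sigma_3$.

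For $k=3$, take $s$ so small that the supports lie in $\mathcal N$. The weight in the statement is at least $\tau/2s_i$ on the support of $\mathcal E_i$. So the new error has squared weighted norm at most $C/(\tau n)$. Take $n$ large. ∎

## 6. Proof of Theorem C

We lift the curvature through one central circle at a time.

**Proposition 8.** *Let $G=G'\times S^1$, $H^1(M;\mathbb R)=0$ and $\mathrm{Ric}_B\ge c>0$. Then there is an invariant metric on $M$ with $\mathrm{Ric}_{M/G'}\ge c'>0$. It can be chosen to induce on $B$ an arbitrarily $C^1$-small invariant conformal change of $g_B$.*

If $G'$ is transitive on the principal orbits there is nothing to prove. So assume it is not. Then the projection $\ell:\mathfrak g\to\mathbb R$ onto the Lie algebra of $S^1$ vanishes on the principal isotropy algebras. Let $K$ generate $S^1$, with $\ell(K)=1$.

On $M_0$ define a $1$-form $\theta$ by $\theta|_H=0$ and $\theta(W^*)=\ell(W)$. Put $h=|\theta|^2$ and $F=d\theta$; both descend to $B_0$. The manifold $E=M_0/G'$ is a circle bundle over $B_0$, with metric $g_B+h^{-1}\theta^2$. It is dense in the principal part of $M/G'$, so it suffices to bound its Ricci curvature. The $G'$-horizontal vectors are the vectors $Y+s\theta^\sharp$ with $Y\in H$.

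Let $\beta$ be a smooth invariant $G$-basic $1$-form on $M$, and $v\ge0$ a smooth invariant function. Define a smooth invariant metric $g^{\beta,v}$ on $M$ by its norm on covectors:
$$|\xi-\xi(K^*)\beta|_g^2+v\,\xi(K^*)^2.$$
This replaces $(g_B,\theta,h)$ by $(g_B,\theta+\beta,h+v)$. For constant $t$, the metric $g^{0,t}$ is the Cheeger deformation by $S^1$.

### Step 1. It suffices to make $\mathcal R$ uniformly positive on $G'$-horizontal vectors

Let $X=Y+s\theta^\sharp$. Apply (1) and (3) to the circle action on $E$. Locally uniformly as $t\to\infty$,
$$\rho^E_t(X)\to\sum_{e}\Big(R^E(X,e,e,X)+\frac{3\langle\nabla^E_XK^*,e\rangle^2}{|K^*|_E^2}\Big)=\mathcal R(X),$$
where $e$ runs through an orthonormal basis of $H$. For the last equality, split $V$ into the tangent space to the $G'$-orbit and $\mathbb R\theta^\sharp$. O'Neill's formula for $M_0\to E$ supplies the first part of $3|D_X|^2$, and the displayed fraction supplies the second.

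Suppose $\mathcal R(X)\ge c|X|^2$ for all such $X$, and apply Corollary 3. Over $U$, (3) and O'Neill's formula give $\rho^E_t(X)\ge\operatorname{tr}(AR_X)\ge2|X|^2$ for every $t$. Here $A$ is the operator $C_t$ of $E$, extended by zero along the $G'$-orbits. The complement of $U$ is compact in $M_0$, so the convergence above gives a positive lower bound there for large $t$. This proves the reduction.

We also need a second expression for $\mathcal R$. For a metric $g_B+f^2\theta^2$ with unit vertical vector $\mathbf n$, the submersion formulas [Be, Chapter 9] are
$$\mathrm{Ric}(Y,Y)=\mathrm{Ric}_B(Y,Y)-\frac{\operatorname{Hess}f(Y,Y)}f-\frac{f^2}2|\iota_YF|^2,$$
$$\mathrm{Ric}(Y,\mathbf n)=\frac{\delta(f^3F)(Y)}{2f^2},\qquad\mathrm{Ric}(\mathbf n,\mathbf n)=-\frac{\Delta f}f+\frac{f^2}2|F|^2.$$
Put $f=(h+t)^{-1/2}$, evaluate on $C_t^{-1}X=Y+sf^{-1}\mathbf n$, and let $t\to\infty$:
$$\mathcal R(Y+s\theta^\sharp)=\mathrm{Ric}_B(Y,Y)+s\,\delta F(Y)+\frac{s^2}2(|F|^2+\Delta h).\tag{11}$$

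### Step 2. An integral criterion

Define a function on $B_0$ by
$$\sigma=\min_{Y\in H}\mathcal R(Y+\theta^\sharp).$$

**Lemma 9.** *Suppose $\mathrm{Ric}_B\ge c>0$,*
$$\mathcal R(Y+\theta^\sharp)\ge c(|Y|^2+h)-C\quad\text{for all }Y,\tag{12}$$
*and $0<\int\sigma\le\infty$. Then some $g^{0,v}$ satisfies the condition of Step 1.*

*Proof.* For $0<\alpha<c$ put
$$\sigma_\alpha=\min_Y\big[\mathcal R(Y+\theta^\sharp)-\alpha(|Y|^2+h)\big].$$
These functions are smooth on $B_0$, are at least $-C$, and increase to $\sigma$ as $\alpha\downarrow0$. Fix $\alpha$ with $\int\sigma_\alpha>0$. Interpolating with a negative constant near $M\setminus M_0$, choose a smooth invariant $f$ on $M$ with $f\le2\sigma_\alpha$ and $\int f>0$.

It suffices to find a smooth invariant $v\ge0$ on $M$ with $\Delta v\ge-f$. Indeed, by (11) the new $\mathcal R$ is then at least $\alpha(|Y|^2+s^2h)$. Also $h+v\le Ch$, because $h\ge|K^*|^{-2}$.

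If $\Sigma=\emptyset$, solve $\Delta v=-f+\bar f$ on the closed orbifold $O$, where $\bar f>0$ is the mean of $f$, and add a constant.

Otherwise exhaust $O$ by relatively compact invariant open sets $\Omega_j$ with smooth boundary. Solve $\Delta v_j=-f$ on $\Omega_j$ with zero boundary values, and extend $v_j$ by zero. Put
$$I_j=\int|dv_j|^2=\int fv_j.$$
For $\chi\in C_c^\infty(\Omega_j)$ we have $(\int f\chi)^2\le I_j\int|d\chi|^2$. So $I_j\to\infty$ by (8). The Poincaré inequality now gives $v_j/I_j\to1/\int f$ in $L^2$. By interior elliptic estimates, the convergence is locally uniform on $B_0$. Hence $v_j\to\infty$ locally uniformly on $B_0$.

By Lemma 1(b), take $u\ge0$ with $\Delta u\ge\max|f|$ over a neighborhood $U$ of $M\setminus M_0$. Fix $j$ with $v_j>u+3$ outside $U$. Let $\phi$ be smooth and convex, with $\phi(x)=|x|$ for $|x|\ge1$. Take the regularized maximum
$$v=\tfrac12\big(v_j+u+2+\phi(v_j-u-2)\big).$$
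It equals $v_j$ near the complement of $U$, and equals $u+2$ near the complement of $\Omega_j$. So it is smooth on $M$. It is nonnegative, and convexity of $\phi$ gives $\Delta v\ge-f$. ∎

### Step 3. The case of a finite integral

By Corollary 3, we may assume for some $a>0$ that $\mathrm{Ric}_B\ge2a$, and that $\mathrm{Ric}^H\ge2a$ over an invariant neighborhood $U$ of $M\setminus M_0$. Then (12) holds: over $U$ by these bounds, and elsewhere by (11) and compactness. If $\int\sigma=\infty$, Lemma 9 finishes the proof. So assume $\int\sigma<\infty$. We draw three conclusions.

**(a) $F$, $h$ and $d\sqrt h$ belong to $L^2$.**

At $p\in M_0$, write $\theta^\sharp=Z^*(p)$ with $Z\perp\mathfrak g_p$. Lemma 6 gives $|Z|^2\le C\sigma$ over $U$, so $|Z|\in L^2$.

At $p$ we have $h=\ell(Z)$ and, for horizontal $Y,e$,
$$F(Y,e)=2\langle\nabla_YZ^*,e\rangle=2\langle D_Y\theta^\sharp,e\rangle.\tag{13}$$
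Moreover $h=\max_W(2\ell(W)-|W^*|^2)$, and at $p$ the maximum is attained at $Z$. So $dh=-d|Z^*|^2$ at $p$, with $Z$ held fixed. Hence $|F|+h+|d\sqrt h|\le C|Z|$.

**(b) $\theta$, $h$ and $F$ extend smoothly over $O$.**

Let $q$ be a nonprincipal point over $O$, with chart $\mathfrak s$. Suppose some $W\in\mathfrak g_q$ has $\ell(W)=1$. Then $h\ge|W^*|^{-2}\ge c|y_1|^{-2}$, where $y_1$ is the $H^1_q$-component of $y\in\mathfrak s$. Since $y_1$ ranges over a space of dimension at most $2$, this contradicts (a). So $\ell(\mathfrak g_q)=0$.

On the fixed vertical space $\mathfrak g_q^\perp\oplus\mathfrak s^\perp$, the form $\theta$ is therefore the fixed functional $\ell\oplus0$. It vanishes on the $g$-orthogonal complement of that space. Thus $\theta$ and $h$ depend smoothly on $y\in\mathfrak s$.

Let $\theta_0$ be the pull-back to the tube of the invariant form $\ell$ on $G/G_q$. Then $\theta-\theta_0$ is basic and smooth in the chart, so it is smooth on $M$ near $q$. This proves (b).

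**(c) There is $c_0>0$ with $\|F+d\beta\|_2^2\ge c_0$ for all smooth $1$-forms $\beta$ on $O$.**

Suppose $F=d\gamma$ on $O$. Then $\theta-\gamma$ is a smooth closed form on the preimage of $O$, with nonzero integral over the $S^1$-orbits. But the complement of that preimage is a finite union of submanifolds of codimension at least $3$ in $M$. So the preimage has the same first cohomology as $M$, which is zero. This is a contradiction.

So $F$ is not exact. By Poincaré duality for orbifolds, with coefficients in the orientation bundle, there is a compactly supported coclosed $2$-form $\omega_1$ with $\int\langle F,\omega_1\rangle\ne0$. Pairing $F+d\beta$ with $\omega_1$ proves (c).

### Step 4. Making the integral positive

**A cutoff.** Put $\chi=\vartheta(\sqrt h/R)\chi_j$. Then
$$\int h|d\chi|^2\le C\int_{\sqrt h\ge R}|d\sqrt h|^2+8R^2\int|d\chi_j|^2.$$
Choose $R$ large and then $j$ large. By (a) and (8), we obtain an invariant $\chi\in C_c^\infty(O,[0,1])$, equal to $1$ outside $U$, with
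$$\mathbf e:=\int\tfrac12(1-\chi^2)|F|^2+|d\chi||dh|+3h|d\chi|^2<c_0/8.$$
Put $\omega=\chi^2F$.

**An inequality.** Suppose $w$ is a positive function with $\mathrm{Ric}_B\ge w$ everywhere and $\mathrm{Ric}^H\ge w$ over $U$. Split
$$\mathcal R=(1-\chi^2)\mathcal R+\chi^2\mathcal R.$$
On $Y+\theta^\sharp$, the first part is at least $(1-\chi^2)w|Y|^2$. In the second part use (11) and the identity
$$\chi^2\delta F(Y)=\delta\omega(Y)+2\chi F(\nabla\chi,Y).$$
The form $d\chi$ vanishes outside $U$, and over $U$ we have $3|D_Y|^2\le\mathrm{Ric}_B(Y,Y)$. So (13) gives
$$2\chi|F(\nabla\chi,Y)|\le4\chi\sqrt h\,|d\chi||D_Y|\le\tfrac12\chi^2\mathrm{Ric}_B(Y,Y)+3h|d\chi|^2.$$
Therefore
$$\mathcal R(Y+\theta^\sharp)\ge\tfrac w2|Y|^2+\delta\omega(Y)+\tfrac12\chi^2(|F|^2+\Delta h)-3h|d\chi|^2.$$

Let $\beta$ be smooth, invariant and compactly supported in $O$. By (11), passing to $g^{\beta,0}$ adds
$$\delta d\beta(Y)+\langle F,d\beta\rangle+\tfrac12|d\beta|^2$$
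to $\mathcal R$. By (b) these terms have bounded coefficients, so (12) persists with new constants. Minimize over $Y$, integrate, and integrate the term $\chi^2\Delta h$ by parts. The function $\sigma^\beta$ of $g^{\beta,0}$ then satisfies
$$\int\sigma^\beta\ge\tfrac12\|F+d\beta\|_2^2-\mathbf e-\int\frac{|\delta(\omega+d\beta)|^2}{2w}.\tag{14}$$

**Choice of the metric.** We apply (14) after one more conformal change, which produces the weight in Lemma 7.

Fix a small $\varepsilon>0$ and take $\Gamma$ from Lemma 7. Take $\mathcal N$ and $u_\nu$ from Lemma 1(a), with $k=3$. Put $\hat g=e^{-2\tau u_\nu}g$. This leaves $\theta$ and $F$ unchanged. By Lemma 2, for small $\tau$ and all $\nu$, the metric $\hat g$ satisfies (12) and the hypotheses of (14), with
$$w=a+\frac{c_1\tau1_{\mathcal N}}{r_3+\nu}.$$
Here $c_1>0$ does not depend on $\tau$ or $\nu$.

We have $\|\tau u_\nu\|_{C^1}\le C\tau$, uniformly in $\nu$. So for small $\tau$, the terms of (14) computed in $\hat g$ satisfy the following bounds.

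- The first term is at least $c_0/3$.
- The error $\mathbf e$ is still less than $c_0/8$.
- For $2$-forms, $|\hat\delta\eta|\le2|\delta\eta|+C\tau|\eta|$. So if $\|d\beta\|_2\le\|\omega\|_2+1$, the last integral is at most
$$8\int\frac{|\delta(\omega+d\beta)|^2}{w}+C_2\tau^2,$$
now computed in $g$. The constant $C_2$ does not depend on $\tau$, $\nu$ or $\beta$.

Make the choices in this order.

1. Choose $\varepsilon$ with $8\varepsilon/a<c_0/16$. This fixes $\Gamma$, $\mathcal N$, $c_1$ and $C_2$.
2. Choose $\tau$ small enough for the bounds above, with $C_2\tau^2<c_0/16$.
3. Choose $\beta$ by Lemma 7, with parameter $\tau'=c_1\tau/2a$.
4. Choose $\nu$ less than the minimum of $r_3$ on the compact set $\operatorname{supp}\omega\cup\operatorname{supp}\beta\subset O$. On that set, $w\ge a(1+\tau'1_{\mathcal N}/r_3)$.

For the metric $\hat g^{\beta,0}$, (14) now gives
$$\int\sigma\ge c_0/3-c_0/8-c_0/8>0.$$
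Lemma 9 and Step 1 complete the construction. Only the three conformal changes altered $g_B$, and each is arbitrarily $C^1$-small. This proves Proposition 8. ∎

### End of the proof of Theorem C

By Myers' theorem, $\mathrm{Ric}>0$ implies that $\pi_1(M)$ is finite, and this implies $H^1(M;\mathbb R)=0$.

Conversely, assume $H^1(M;\mathbb R)=0$. Replace $G$ by a finite cover $G_s\times T^n$, with $G_s$ semisimple. Apply Proposition 8 to $G_s\times T^j$ for $j=n,\dots,1$, using the remaining circles as the auxiliary torus $T$. We obtain a $G$-invariant metric with $\mathrm{Ric}_{M/G_s}\ge c>0$. If $G_s$ acts trivially, we are done.

Otherwise, note that the orbits of $G_s$ have finite fundamental group. Apply Corollary 3 to $G_s$, with $T=T^n$, and then Cheeger deform by $G_s$. Over $U$, (3) gives $\rho_t\ge2$ on unit vectors for all $t$. On the compact complement of $U$, $\lambda$ is bounded below, so Lemma 4 gives a positive lower bound for $\rho_t$ when $t$ is large. The resulting metric is $G$-invariant and has $\mathrm{Ric}>0$.

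The metric on $M/G$ was changed only by finitely many $G$-invariant conformal factors, each arbitrarily $C^1$-close to $1$. ∎
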